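# The thermodynamic properties of the weakly interacting quark gluon plasma with massive quarks, beyond one gluon exchange

Claude

*Autonomous unpublished manuscript*

## Abstract

The pressure of the *quark gluon plasma* (QGP) is calculated as a function of the temperature $T$ and the quark chemical potentials, without expanding in the quark masses. The *one gluon exchange* term is reduced to a single integral of one loop functions. The same reduction gives the two loop Debye mass for arbitrary masses and chemical potentials, and from it the exact $g^5$ and $g^6\ln g$ terms of the pressure. Through $g^6\ln g$, only the flavor diagonal part of the three loop $g^4$ coefficient is left undetermined. This does not affect two results, which are complete through $g^6\ln g$: the off-diagonal quark number susceptibilities for arbitrary masses, and the pressure for masses of order $gT$. Finally, we prove that in the bag model with $2+1$ flavors at a common chemical potential, the order $g^2$ interaction never lowers the transition temperature, whatever the strange quark mass.

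**Keywords:** quark gluon plasma, one gluon exchange, quark masses, Debye mass

## I. Introduction

At high temperature, strongly interacting matter is a plasma of quarks and gluons, and its pressure can be expanded in the coupling $g^2=4\pi\alpha_c$. The plasmas of heavy ion collisions and of the early universe contain quarks whose masses are not negligible. Their flavor correlations are also measured on the lattice [1]. An equation of state that depends on both the masses and the chemical potentials is therefore needed.

Modarres and Mohamadnejad [2] treated two massless flavors with one gluon exchange between the quarks and with free gluons. Using the bag model, they concluded that the interaction lowers the transition temperature and density.

For massless quarks much more is known. The pressure has been calculated through $g^6\ln g$ at zero [3,4] and finite [5] chemical potential. The $g^6$ term has recently been completed for the pure gluon plasma [6] and for cold quark matter [7].

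The massive case is less developed. The $g^2$ term is known as a double integral [8,9], and the one loop Debye mass fixes the $g^3$ and $g^4\ln g$ terms. The $g^4$ term is known at $T=0$ [10]. Gorda and Säppi [11] reached $g^5$ at finite $T$ and $\mu$ by counting the masses as of order $g$. Laine, Schicho and Schröder [12] obtained the two loop Debye mass with exact masses, at $\mu=0$ only. Together with Ref. [9], this fixes the $g^5$ and $g^6\ln g$ terms at $\mu=0$, but gives neither the densities nor the susceptibilities.

Here we obtain these terms for arbitrary masses and chemical potentials, which to our knowledge has not been done before. The expansion is for $g\to0$ at fixed $\mu_f/T$, so it requires a Debye mass small compared with $2\pi T$.

The exchange interaction is reduced in section II. Section III contains the Debye mass and the main result, Eq. (23). Checks, consequences and the phase diagram are given in section IV, and section V is a summary.

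## II. The one gluon exchange interaction for massive quarks

We use $SU(N)$, with $d_A=N^2-1$ and $C_F=d_A/2N$, in $d=3-2\epsilon$ spatial dimensions. The $\overline{\rm MS}$ scale is $\Lambda$. Flavor indices are suppressed, and a prime means $\partial/\partial\mu$. With $E=\sqrt{p^2+m^2}$, $n_\pm=[e^{(E\mp\mu)/T}+1]^{-1}$ and $\sigma=n_++n_-$, define

$$F=\int_0^\infty\! dp\,\frac{p^2\sigma}{E},\qquad A=\int_0^\infty\! dp\,(n_+-n_-),\qquad B=\int_0^\infty\! dp\,\frac{\sigma}{E}.\tag{1}$$

Let $y=\mu+\xi$, where $\xi$ has the probability density $[4T\cosh^2(\xi/2T)]^{-1}$. Its moments are $\langle\xi^2\rangle=s\equiv\pi^2T^2/3$ and $\langle\xi^4\rangle=21s^2/5$. Then $n_\pm$ is the probability that $\pm y>E$. Hence $F$, $A$ and $B$ are the averages of their $T=0$ values, which vanish for $|y|<m$. For $|y|=m\cosh\theta$ these values are

$$F_0=\tfrac12m^2(\sinh\theta\cosh\theta-\theta),\qquad A_0={\rm sgn}(y)\,m\sinh\theta,\qquad B_0=\theta .\tag{2}$$

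Differentiating and averaging gives

$$F'=A,\qquad \partial_mF=-mB,\qquad A'=-m\,\partial_mB,\qquad \partial_mA=-mB'.\tag{3}$$

The ideal pressure is $p_0=d_A\pi^2T^4/45+(N/3\pi^2)\sum_f\int dp\,p^4\sigma/E$. One color of one flavor contributes $(2F+m^2B)/\pi^2$ to $p_0''$.

For later use we give each color its own chemical potential $\mu_i$. This is equivalent to a constant background $A_0$, in which the two loop potential was studied in Ref. [13]. Write $\int_P=T\sum_{p_0}\int d^dp/(2\pi)^d$ and $\Delta_P=P^2+m^2$. In the background Feynman gauge the Dirac trace of the exchange diagram is

$$4\{(1-\epsilon)[\Delta_P+\Delta_Q-(P-Q)^2]+2m^2\}.$$

Its contribution to the pressure is therefore

$$g^2\Big[\sum_{i,j}X(\mu_i,\mu_j)-\frac1N\sum_iX(\mu_i,\mu_i)\Big],\tag{4}$$

$$X(\mu_1,\mu_2)=2m^2S+(1-\epsilon)\big\{Z_g(x)[Z(\mu_1)+Z(\mu_2)]-Z(\mu_1)Z(\mu_2)\big\}.\tag{5}$$

Here $x=\mu_1-\mu_2$ is the (imaginary) chemical potential of the gluon, and

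$$Z=\int_P\frac1{\Delta_P}=Z_v-\frac{F}{4\pi^2},\qquad Z_g=\int_K\frac1{K^2},\qquad S=\int_{P,Q}\frac1{\Delta_P\Delta_Q(P-Q)^2}.$$

The subscript $v$ marks vacuum parts.

The Matsubara sums in $S$ put zero, one or two lines on shell. A quark line has the weight $-p\,dE\,n_\pm/4\pi^2$, and a gluon line has the weight $k\,dk\,n_B(k\mp x)/4\pi^2$, where $n_B$ is the Bose distribution.

To treat quarks and antiquarks together, we use signed energies $|E|>m$ and put $q={\rm sgn}(E)\,p$. We also set $\nu(E)=n_+(E)$ for $E>m$ and $\nu(E)=-n_-(|E|)$ for $E<-m$. If two quarks are cut, the angular average of the remaining propagator is $\mathcal K/(2q_1q_2)$, with

$$\mathcal K=\ln\frac{|E_1E_2-m^2+q_1q_2|}{m|E_1-E_2|}.$$

If a quark and a gluon are cut, it is $\pm\,{\rm arccosh}(|E|/m)/(2pk)$. Thus

$$S=S_v+S_1(\mu_1)+S_1(\mu_2)+b_0Z_g(x)+\frac{I[\nu_1,\nu_2]-w(x)[C(\mu_1)-C(\mu_2)]}{32\pi^4}.\tag{6}$$

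The terms $S_1$ have a single cut quark, $b_0$ is the vacuum part of $\int_P\Delta_P^{-2}$, and

$$\begin{aligned}
I[\nu_1,\nu_2]&=\int dE_1dE_2\,\nu_1(E_1)\nu_2(E_2)\,\mathcal K,\\
C&=\int_m^\infty dE\,(n_+-n_-)\,{\rm arccosh}(E/m),\\
w&=\int_0^\infty dk\,[n_B(k-x)-n_B(k+x)].
\end{aligned}\tag{7}$$

A partial integration gives $C'=B$.

The mass derivative of the kernel is separable. From

$$(E_1E_2-m^2+q_1q_2)(E_1E_2+m^2-q_1q_2)=m^2(q_1+q_2)^2$$

we find, at fixed energies,

$$m\,\partial_m\mathcal K=-\frac{E_1E_2+m^2}{q_1q_2}.\tag{8}$$

The kernel vanishes at $|E_{1,2}|=m$, and its singularity at $E_1=E_2$ does not depend on $m$. So there are no boundary terms. Since $\int\nu E\,dE/q=A$ and $\int\nu\,dE/q=B$, we get

$$m\,\partial_mI[\nu_1,\nu_2]=-A_1A_2-m^2B_1B_2 .$$

Integrating from infinite mass, where $I$ vanishes, gives

$$I\equiv I[\nu,\nu]=\int_m^\infty\frac{dM}{M}\,(A^2+M^2B^2),\qquad J\equiv I[\nu',\nu']=\int_m^\infty\frac{dM}{M}\,(A'^2+M^2B'^2),\tag{9}$$

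where the integrands are evaluated at mass $M$. By Eq. (3), the $\mu$ derivative of the first integrand is $-2\partial_M(AB)$. Hence

$$I'=2AB.\tag{10}$$

The nonrelativistic analogue of this reduction is in Ref. [14]. At $\mu=0$ the mass derivative is equivalent to Eq. (3.13) of Ref. [12], and related identities at finite density are discussed in Ref. [15].

For equal color potentials, the renormalized $g^2$ coefficient of the pressure (Eq. (12) of Ref. [9]) now reads

$$p_2=d_A\Big[-\frac{NT^4}{144}+\sum_fX\Big],\qquad 16\pi^4X=m^2I-F^2-2sF-\tfrac12m^2(3\ell+4)F,\tag{11}$$

with $\ell=\ln(\Lambda^2/m^2)$. The last term is absent if $m$ is the pole mass. By Eq. (10), the exchange correction to the quark density factorizes at every $T$, $\mu$ and $m$:

$$X'=-\frac{AR}{16\pi^4},\qquad R=2F-2m^2B+2s+\tfrac12m^2(3\ell+4).\tag{12}$$

## III. The thermodynamic properties of the massive QGP

Beyond order $g^2$, the static modes must be resummed. They are described by a three dimensional gauge theory with coupling $g_E$ and an adjoint scalar $A_0$ [3,16]. The scalar potential is

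$$m_E^2\,{\rm tr}A_0^2+\frac{ig^3\sqrt T\,\kappa}{3\pi^2}\,{\rm tr}A_0^3+\dots$$

The omitted operators first contribute at order $g^6$, without a logarithm. The pressure of this theory is given in Refs. [4,5] (see Eqs. (3.9) and (3.12) of Ref. [5]):

$$\begin{aligned}
\frac{p_{\rm soft}}{d_AT}={}&\frac{m_E^3}{12\pi}+\frac{Ng_E^2m_E^2}{(4\pi)^2}\Big(\ln\frac{2m_E}{\Lambda}-\frac34\Big)-\frac{c_5N^2g_E^4m_E}{(4\pi)^3}\\
&+\frac{g^6T\ln g}{(4\pi)^4}\Big[\frac{(N^2-4)\kappa^2}{3\pi^2N}-c_6N^3T^2\Big]+O(g^6),
\end{aligned}\tag{13}$$

where

$$c_5=\frac{89}{24}+\frac{\pi^2}{6}-\frac{11}{6}\ln2,\qquad c_6=\frac{215}{12}-\frac{805\pi^2}{768}.$$

We have dropped a pole that cancels against the hard modes. Those modes add the series $p_0+g^2p_2+g^4H+O(g^6)$. The quark masses enter Eq. (13) only through the parameters [9], which we write as

$$m_E^2=g^2a_1+\frac{g^4a_2}{(4\pi)^2},\qquad g_E^2=T\Big[g^2+\frac{g^4b}{(4\pi)^2}\Big].$$

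With $L=\ln(\Lambda e^{\gamma_E}/4\pi T)$, Eq. (13) of Ref. [9] gives

$$b=\frac N3(22L+1)-\frac23\sum_f(\ell-2B).\tag{14}$$

As in Ref. [16], the potential can be read off from a constant diagonal $A_0$. This field shifts $\mu$ to $\mu+x_i$, with $x_i=ig(A_0)_{ii}$ and $\sum_ix_i=0$. The $n$ loop static self energy $g^{2n}\Pi_n$ at zero momentum is then $g^2$ times the coefficient of $\sum_ix_i^2$ in the $n$ loop pressure. At one loop, the second and third derivatives of the ideal pressure give

$$a_1=\Pi_1=\frac{NT^2}{3}+\sum_f\frac{2F+m^2B}{2\pi^2},\qquad \kappa=\sum_f\kappa_f,\qquad\kappa_f=A+\tfrac12m^2B'.\tag{15}$$

It remains to find $a_2$. The matching condition is [3,12]

$$m_E^2=g_{\rm bare}^2\Pi_1+g^4(\Pi_2-\Pi_1\dot\Pi_1)+O(g^6),\tag{16}$$

where the dot denotes $\partial/\partial k^2$ at $k=0$. The diagrams without quarks do not depend on $m$ or $\mu$. In our gauge, Eqs. (3.6) and (3.7) of Ref. [12] give

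$$(4\pi)^2\Pi_2^{\rm glue}=\tfrac23N^2T^2,\qquad (4\pi)^2\dot\Pi_1^{\rm glue}=-N\Big[\frac{11}{3}\Big(\frac1\epsilon+2L\Big)-\frac13\Big].\tag{17}$$

For the quarks we expand Eq. (4) to second order. The terms $x_ix_j$ with independent color sums cancel because $\sum_ix_i=0$. What remains is

$$\Pi_2^f=N\,\partial_1^2X-\frac{X''}{2N}=C_FX''-N\,\partial_1\partial_2X,\tag{18}$$

where $X''$ is the second derivative along $\mu_1=\mu_2$. The mass counterterm is proportional to $C_F$ and depends on one $\mu_i$ at a time. So $X''$ is the derivative of Eq. (12).

The mixed derivative needs care, because the matching requires expanding in $x$ before integrating over the static gluon mode. For $x=i\varphi$ and $0<|\varphi|<2\pi T$, the Bose integrals are

$$Z_g=\frac{T^2}{12}-\frac{x^2}{8\pi^2}-\frac{T|\varphi|}{4\pi},\qquad w=-x+i\pi T\,{\rm sgn}\,\varphi .\tag{19}$$

The static mode contributes $T\int d^dk\,(2\pi)^{-d}\,G(k^2,\varphi)/(k^2+\varphi^2)$. The quark loop $G$ is analytic near the origin, since the fermionic frequencies do not vanish. The region $k\sim|\varphi|$ therefore gives $-T|\varphi|\,G(-\varphi^2,\varphi)/4\pi$, while everything else is analytic in $\varphi$.

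A decomposition into an analytic function plus ${\rm sgn}\,\varphi$ times an analytic function is unique. The hard part is thus obtained by deleting the last term of each expression in Eq. (19). As a check, the deleted terms of Eq. (6) begin with $-T|\varphi|(b_0-B/8\pi^2)/4\pi$, and the bracket equals $G(0,0)=\int_P\Delta_P^{-2}$, as it must.

We now apply $\partial_1\partial_2$ to Eqs. (5) and (6) at $\mu_1=\mu_2$. Using $C'=B$ and $Z'=-A/4\pi^2$,

$$\partial_1\partial_2X=\frac{m^2(J-2B)-A^2}{16\pi^4}-2\big[m^2b_0+(1-\epsilon)Z\big]\frac{d^2Z_g}{dx^2}.$$

The vacuum integrals satisfy $m^2b_0+(1-\epsilon)Z_v=0$ in every dimension, so the square bracket is finite and equals $-F/4\pi^2$. Since $d^2Z_g/dx^2=-1/4\pi^2$,

$$16\pi^4\,\partial_1\partial_2X=m^2J-2m^2B-A^2-2F.\tag{20}$$

The last ingredient comes from the one loop polarization of a flavor. With $V=2P+K$ it is

$$\Pi^f_{\mu\nu}=-2\delta_{\mu\nu}Z+\int_P\frac{V_\mu V_\nu-K_\mu K_\nu+\delta_{\mu\nu}K^2}{\Delta_P\Delta_{P+K}}.\tag{21}$$

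Let $Z_j=\int_P\Delta_P^{-j}$. At $k_0=0$ the product of propagators may be replaced by $\Delta_P^{-2}-k^2\Delta_P^{-3}/3+\dots$, and a spatial partial integration gives $\int_Pp_0^2\Delta_P^{-3}=(1-d/4)Z_2-m^2Z_3$. By Eq. (3),

$$(4\pi)^2Z_2=\frac1\epsilon+\ell-2B,\qquad (4\pi)^2m^2Z_3=\frac{1-A'}{2}.$$

Therefore

$$\dot\Pi_1^f=\frac{(d-1)Z_2+4m^2Z_3}{3}=\frac{2}{3(4\pi)^2}\Big(\frac1\epsilon+\ell-2B-A'\Big).$$

In Eq. (16) the poles of $\dot\Pi_1$ cancel against $g_{\rm bare}^2=g^2[1-g^2(11N-2N_f)/(48\pi^2\epsilon)]$. Both multiply the same $\Pi_1$, so its $O(\epsilon)$ part is not needed. Collecting the terms, we obtain the two loop Debye mass:

$$\boxed{\begin{aligned}
a_2={}&a_1\Big[\frac N3(22L-1)-\frac23\sum_f(\ell-2B-A')\Big]+\frac23N^2T^2\\
&+\frac1{\pi^2}\sum_f\Big\{N\big[A^2+2F+2m^2B-m^2J\big]-C_F\big[A'R+2A(A-m^2B')\big]\Big\}.
\end{aligned}}\tag{22}$$

Inserting it in Eq. (13) gives the pressure:

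$$\boxed{\begin{aligned}
p={}&p_0+g^2p_2+\frac{g^3d_AT}{12\pi}\,a_1^{3/2}+g^4\Big[\frac{d_ANT^2a_1}{(4\pi)^2}\Big(\ln\frac{2g\sqrt{a_1}}{\Lambda}-\frac34\Big)+H\Big]\\
&+\frac{g^5d_AT\sqrt{a_1}}{(4\pi)^3}\Big[\frac{a_2}{2}-c_5N^2T^2\Big]\\
&+\frac{g^6\ln g\;d_AT^2}{(4\pi)^4}\Big[N(a_2+a_1b)+\frac{(N^2-4)\kappa^2}{3\pi^2N}-c_6N^3T^2\Big]+O(g^6).
\end{aligned}}\tag{23}$$

The hard three loop coefficient $H$ does not depend on $g$. Only one diagram in it has two quark loops, namely the ring with two insertions of Eq. (21). The counterterms and the subtracted pole are linear in the flavor sums of matter terms. Hence

$$H=H_{\rm diag}+\sum_{f<h}H_{fh},$$

where each term of $H_{\rm diag}$ depends on at most one chemical potential. The second order term of $-\frac{d_A}{2}\int_K{\rm tr}\ln(1+g^2\Pi/K^2)$ gives

$$H_{fh}=\frac{d_AT}{2}\sum_{k_0}\int\frac{d^3k}{(2\pi)^3}\,\frac{\Pi_L^f\Pi_L^h+2\Pi_T^f\Pi_T^h-\delta_{k_0,0}\,\Pi^f_L(0)\Pi^h_L(0)}{K^4}.\tag{24}$$

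Here $\Pi_L=K^2\Pi_{00}/k^2$ and $\Pi_T=(\Pi_{\mu\mu}-\Pi_L)/2$ contain the matter parts only, and $\Pi_L(0)=(2F+m^2B)/2\pi^2$ is the static limit. Cutting one line in Eq. (21) gives

$$\begin{aligned}
\Pi_{00}&=\frac{F}{2\pi^2}+\frac{1}{8\pi^2k}\int_m^\infty dE\,\sigma\,{\rm Re}\big\{[(2E-ik_0)^2-k^2]\,\lambda\big\},\\
\Pi_{\mu\mu}&=\frac{F}{\pi^2}-\frac{K^2-2m^2}{4\pi^2k}\int_m^\infty dE\,\sigma\,{\rm Re}\,\lambda,\qquad
\lambda=\ln\frac{K^2+2iEk_0+2pk}{K^2+2iEk_0-2pk}.
\end{aligned}$$

The subtracted term in Eq. (24) is scaleless and vanishes in dimensional regularization. The matter parts fall as $1/K^2$, and the static numerator is $O(k^2)$ at small $k$. So Eq. (24) converges as written.

## IV. The results for the equation of state and the phase diagram

We first test Eqs. (22)–(24) against known results.

(i) The explicit $\Lambda$ dependence of $a_2$ cancels the running of $g$ and $m$ in $g^2a_1$, for every $m$ and $\mu$. For the mass this follows from $m\,\partial_m(2F+m^2B)=-m^2A'$.

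(ii) As $m\to0$ we have $A\to\mu$, $2F\to\mu^2+s$, and

$$\ell-2B\to2\ln\frac{\Lambda}{4\pi T}-2\,{\rm Re}\,\psi\Big(\frac12+\frac{i\mu}{2\pi T}\Big).$$

For equal chemical potentials, $a_2/T^2$ then becomes the coefficient $\alpha_{E6}$ of Ref. [5].

(iii) At $\mu=0$, two partial integrations give

$$J=\frac{B^2}{2}+\frac14\int dE_1dE_2\,\frac{q_1^2+q_2^2}{q_1q_2}\,\frac{[\nu(E_1)-\nu(E_2)]^2}{(E_1-E_2)^2},$$

with a symmetric cutoff at large $|E|$. Equation (22) then reproduces Eqs. (4.1)–(4.6) of Ref. [12].

(iv) Add to $N_f$ massless flavors at $\mu=0$ a dilute heavy one, with total density $n$ and pole mass $m\gg T$. To leading order in $T/m$, it changes $a_1$ by $\delta=n/(2NT)$. It changes $a_2$ by $\delta(W+4N)$, where $W$ is the first square bracket in Eq. (22). The resulting change in the $g^5$ term is $nT$ times the $g^5$ term of the Polyakov loop, Eq. (25) of Ref. [17]. Likewise, Eq. (24) gives $nT$ times the term $-C_F\alpha_c^2N_f\ln2/2$ of that quantity.

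We now turn to the two results that are complete through $g^6\ln g$.

The first concerns the off-diagonal susceptibilities. For $f\ne h$, the derivative $\chi_{fh}=\partial^2p/\partial\mu_f\partial\mu_h$ annihilates $p_0$, $p_2$ and $H_{\rm diag}$. Equations (22)–(24) therefore determine $\chi_{fh}$ and all its derivatives, for arbitrary masses and chemical potentials, with an error $O(g^6)$. This includes the strange–light and charm–light correlations. The one loop Debye mass alone gives their $g^3$ and $g^4\ln g$ terms, and we have added the orders $g^4$, $g^5$ and $g^6\ln g$.

When all chemical potentials vanish, only the term in $\kappa^2$ contributes to $\chi_{fh}$ itself:

$$\chi_{fh}=\frac{(N^2-1)(N^2-4)}{384\pi^6N}\,\kappa_f'\kappa_h'\,T^2g^6\ln g+O(g^6).\tag{25}$$

For $\kappa_f'=\kappa_h'=1$ this is the massless result of Ref. [18].

The second concerns the pressure for $m_f=O(gT)$. The fermionic frequencies act as an infrared cutoff, so $H$ has a Taylor expansion in $m_f^2$, apart from a vacuum subtraction of order $m^4$ times logarithms. Replacing $H$ by its massless value, known from Ref. [5], thus costs $g^4m^2T^2=O(g^6)$. Since $a_1$ changes by $-\sum_fm_f^2/4\pi^2$, we obtain

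$$p=p\big|_{m=0}+\Delta p_0+g^2\Delta p_2-d_A\Big[\frac{g^3T\sqrt{a_1}}{32\pi^3}+\frac{g^4NT^2\ln g}{64\pi^4}\Big]\sum_fm_f^2+O(g^6).\tag{26}$$

Here $\Delta p_0$ and $\Delta p_2$ are the exact mass corrections of section II. The $g^3$ term agrees with Ref. [11]. Equation (26) carries that result from $g^5$ to $g^6\ln g$, the accuracy of the massless pressure in Ref. [5].

Finally, we consider the phase diagram at order $g^2$. As in Ref. [2], the plasma is the stable phase when

$$p_0+g^2p_2-B_{\rm bag}>p_{\rm Hadron},$$

where $B_{\rm bag}$ and $p_{\rm Hadron}$ are arbitrary but independent of $g$. Wherever $p_2<0$, raising $g$ can only shrink this region. So we need the sign of

$$Y=16\pi^4X=m^2I-F^2-2sF,$$

written for the pole mass. The upper bounds below also hold for the $\overline{\rm MS}$ mass if $3\ell+4\ge0$.

The Cauchy–Schwarz inequality in Eq. (1) gives $A^2\le B(F+M^2B)$ at mass $M$. Also, $B$ decreases with $M$, and $MB=-\partial_MF$. Equation (9) then gives

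$$m^2I\le\int_m^\infty dM\,MB(M)\big[F(M)+2m^2B(m)\big]=\tfrac12F^2+2m^2BF,$$

and hence

$$Y\le\tfrac12F\,(4m^2B-F-4s).\tag{27}$$

Let $\bar F=(\mu^2+s)/2$ be the massless value of $F$, so that $F\le\bar F$. Since $\theta\le\sinh\theta\le\frac12\cosh^2\theta$, Eq. (2) gives $m^2B\le\langle y^2\rangle/2=\bar F$. Therefore $Y\le\frac32\bar F^2$ for every mass, while a massless flavor has $Y\le-\bar F^2$.

It follows that *for two massless flavors and a third of any mass, at a common chemical potential, $p_2<0$ for all $(T,\mu)\ne(0,0)$.* The interaction cannot lower the transition temperature at any $\mu$, for any such hadronic equation of state.

A single massive flavor can give an attractive contribution, but only in a bounded region. *For $T>0$ we have $Y<0$ in each of the cases*

$$|\mu|\le1.8\,T,\qquad m\le1.7\,T,\qquad |\mu|>\mu_*,\tag{28}$$

*where $2.72\,m<\mu_*<2.73\,m$. The threshold $\mu_*$ is sharp.*

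In the first case we use $B\le2\cosh(\mu/T)K_0(m/T)$ and $z^2K_0(z)\le\sqrt{\pi/2}\,z^{3/2}e^{-z}<0.514$. These give $m^2B<3.2\,T^2<s$, and Eq. (27) applies.

In the second case $\sigma\le1$ gives

$$4m^2B-F\le\int_0^{2m}dp\,\frac{4m^2-p^2}{E}=\Big(\tfrac92\,{\rm arcsinh}\,2-\sqrt5\Big)m^2<4.27\,m^2<4s,$$

and Eq. (27) applies again.

For the third case set $m=1$, and let $I_0(y)$ be the value of $I$ at $T=0$. Jensen's inequality gives $I\le\langle I_0(y)\rangle$ by Eq. (9), and $F\ge F_0(\mu)$ because $F_0$ is convex. By Eq. (10), $I_0'$ is continuous, $I_0''=0$ for $|y|<1$, and for $|y|>1$

$$\tfrac12I_0''=1+\theta\coth\theta\le\tfrac13(5+y^2).$$

So $5y^2/3+y^4/18-I_0$ is convex, and

$$I-I_0(\mu)\le s\Big(\frac53+\frac{\mu^2}{3}+\frac{7s}{30}\Big).$$

The minimum of $2F_0-4y^2/5$ is $-\ln3$, attained at $|y|=5/3$. Thus $2F\ge\frac45(\mu^2+s)-\ln3$. Together these bounds give

$$Y(T,\mu)-Y(0,\mu)\le s\Big(\frac53+\ln3-\frac{7\mu^2}{15}-\frac{17s}{30}\Big)<0\qquad{\rm for}\ \mu^2\ge6.\tag{29}$$

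At $T=0$, integrating Eq. (10) gives the familiar $Y=p_F^4/2-3F_0^2$, with $p_F^2=\mu^2-1$. The ratio $2F_0/p_F^2$ increases from $0$ to $1$, because $p_F^3/|\mu|-2F_0$ vanishes at $p_F=0$ and has the positive derivative $p_F^2/|\mu|^3$. The ratio passes $\sqrt{2/3}$ at a single point $\mu_*$, between $2.72$ and $2.73$. Hence $Y(0,\mu)$ is positive for $1<|\mu|<\mu_*$ and negative beyond. Since $\mu_*^2>6$, Eq. (29) completes the proof.

This reverses the shift of the temperature found in Ref. [2]. The potential energy density obtained there is $4\alpha_c\bar F^2/\pi^3$, which is minus the $F^2$ term of $g^2p_2$. At fixed $T$ and $\mu$, a first order energy shift is subtracted from the pressure. In Ref. [2] it is instead added to the ideal energy density, and the quark–gluon and gluon–gluon terms are left out.

For two massless flavors and $p_{\rm Hadron}=0$, the standard coefficient [8] multiplies $T_c(\mu=0)$ by $(1-110\alpha_c/37\pi)^{-1/4}$. This is about $1.05$ at $\alpha_c=0.2$. At $T=0$ the critical chemical potential rises, while the critical density falls by the factor $(1-2\alpha_c/\pi)^{1/4}$. The latter shift has the direction found in Ref. [2].

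## V. Conclusion and summary

The separable mass derivative of the exchange kernel reduces the one gluon exchange pressure to a single integral and factorizes the corresponding density. With color dependent chemical potentials, it also gives the two loop Debye mass. This fixes the $g^5$ and $g^6\ln g$ terms of the QGP pressure for arbitrary quark masses and chemical potentials. The off-diagonal susceptibilities for any masses, and the pressure for masses of order $gT$, are complete through $g^6\ln g$.

We have not calculated $H_{\rm diag}$ for $m\sim T$. For such masses the total pressure therefore still has an undetermined non-logarithmic $g^4$ term, which is the natural next calculation. Our statements about the phase boundary apply to the bag model at order $g^2$, and not to the QCD transition itself.
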